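\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\bir}{{\sf Birk}}
\newcommand{\heap}{{\sf Heap}}
\newcommand{\sort}{{\sf sort}_c}
\newcommand{\ord}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Birkhoff polytopes of reduced words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Banaian, Chepuri, Gunawan, and Pan proved, in types $A$ and $B$, that the convex hull of the permutation matrices of the $c$-singletons is unimodularly equivalent to the order polytope of a heap. They asked what happens for other reduced words and in other types. We show that the equivalence holds for a reduced word of type $A$ or $B$ if and only if the crossings at each level of its wiring diagram form a forest. Otherwise the polytope is not even combinatorially equivalent to an order polytope, although it always has the graph of one. Among finite irreducible Coxeter groups, the vertex correspondence for $c$-singletons is a unimodular equivalence in some integral representation exactly in types $A$, $B$, $F_4$, and $I_2(m)$. Allowing affine equivalence adds exactly the types $D_{2^k+1}$. With Burau matrices, the equivalence holds for every word in every Coxeter group.
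\end{abstract}

\maketitle

\section{Introduction}

The \emph{Birkhoff polytope} is the convex hull of all permutation matrices of a given size. Structured sets of permutations can span subpolytopes which are much easier to understand than the whole. Davis and Sagan \cite{DS18} found that the permutations avoiding $132$ and $312$ span a polytope with the volume of a certain order polytope, and asked whether the two are unimodularly equivalent.

Banaian, Chepuri, Gunawan, and Pan \cite{BCGPa} proved this and more. For a Coxeter element $c$ of the symmetric group, their \emph{$c$-Birkhoff polytope} is spanned by the $c$-singletons of \cite{HLT11}. They showed that it is unimodularly equivalent to the order polytope of the heap of the $c$-sorting word of the longest element $w_0$. They later obtained the same result in type $B$ \cite{BCGPb}.

The construction makes sense for any reduced word $[a]$. Each order ideal of its heap $H$ determines a permutation, and these permutations span a polytope $\bir([a])$. For words of $w_0$, these sets of permutations are the Condorcet domains of tiling type \cite{GR08,DKK12}. Question~8.1 of \cite{BCGPa} asks whether $\bir([a])$ is unimodularly equivalent to the order polytope $\ord(H)$, and the computations reported there found only two failures in rank at most four. An extension to other words is also announced, without a statement, in the talk abstract \cite{Gun25}. Question~8.3 of \cite{BCGPa} asks about other Coxeter types, and experiments there suggest a negative answer in type $D$.

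This paper treats both questions. Each occurrence of the letter $i$ in $[a]$ swaps the two values in positions $i$ and $i+1$. Let $G_i$ be the graph whose edges are these pairs of values. Theorems~\ref{thm:main} and~\ref{thm:graph} give the following.

\medskip
\noindent\textbf{Main Theorem.}
Let $[a]$ be a reduced word of length $\ell$ in type $A$ or $B$, with heap $H$. Then $\bir([a])$ is the image of $\ord(H)$ under an affine map which induces an isomorphism of their graphs. Moreover, the following are equivalent.
\begin{enumerate}[(1)]
\item $\bir([a])$ is unimodularly equivalent to $\ord(H)$.
\item $\bir([a])$ is combinatorially equivalent to the order polytope of some poset.
\item $\dim\bir([a])=\ell$.
\item Every $G_i$ is a forest.
\end{enumerate}
\medskip

The main theorems of \cite{BCGPa,BCGPb} follow by checking (4), which takes a few lines (Corollary~\ref{cor:families}). In $A_n$ the earlier result covers $2^{n-1}$ commutation classes of $w_0$. Condition (4) holds for $2^{\Theta(n^2)}$ classes, although it fails for almost every reduced word of $w_0$ (Proposition~\ref{prop:count}).

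In other types one has to choose matrices for the group elements, and we allow every representation. Theorem~\ref{thm:types} determines the finite irreducible Coxeter groups for which, in some representation, the correspondence between order ideals and $c$-singletons extends to an equivalence of polytopes. The answer does not depend on $c$.
\begin{center}
\begin{tabular}{lll}
representation & equivalence & types\\ \hline
permutation & affine or unimodular & $A_n$, $B_n$, $I_2(m)$\\
integral & unimodular & $A_n$, $B_n$, $I_2(m)$, $F_4$\\
real & affine & $A_n$, $B_n$, $I_2(m)$, $F_4$, $D_{2^k+1}$
\end{tabular}
\end{center}
For representations containing the reflection representation, allowing other bijections of the vertices changes nothing. Finally, all of these obstructions disappear when reflections are deformed to Burau matrices (Theorem~\ref{thm:burau}).

The proof in \cite{BCGPa} constructs a map from the $c$-Birkhoff polytope to the order polytope. We work in the opposite direction, where a map exists for every word. The additivity behind this map appears, for $c$-singletons, in \cite[Section~6.3]{BCGPa}.

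Sections~\ref{sec:heaps} and~\ref{sec:polytopes} contain background. Section~\ref{sec:map} constructs the map, and Section~\ref{sec:AB} proves the Main Theorem. Section~\ref{sec:types} treats the other finite types and Section~\ref{sec:burau} the Burau matrices. Examples and open questions are in Sections~\ref{sec:examples} and~\ref{sec:future}.

\section{Background: heaps and $c$-singletons}\label{sec:heaps}

We use \cite{BB05,Hum90} for standard facts on Coxeter groups. Except in Section~\ref{sec:burau}, $W$ is a finite Coxeter group with simple reflections $s_1,\dots,s_n$. Its reflection representation $V$ has simple roots $\alpha_i$, all of squared length $2$. The fundamental weights $\omega_i$ are defined by $s_j\omega_i=\omega_i-\delta_{ij}\alpha_i$. We write $[i]=\{1,\dots,i\}$.

\subsection{Heaps}
The \emph{heap} $H=\heap([a])$ of a word $[a]=[a_1\cdots a_\ell]$ is the partial order on $\{1,\dots,\ell\}$ generated by the relations $x\prec y$ for those $x<y$ such that $a_x$ and $a_y$ are equal or adjacent in the Coxeter graph. The element $x$ has \emph{label} $a_x$, and the elements with a given label form a chain. The linear extensions of $H$ correspond to the words in the commutation class of $[a]$ \cite{Ste96}.

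Let $J(H)$ be the set of order ideals of $H$. For $I\in J(H)$, let $w_I$ be the product of the $s_{a_x}$ with $x\in I$, in increasing order of $x$. If $x\notin I$ and $I\cup\{x\}$ is an ideal, then $w_{I\cup\{x\}}=w_Is_{a_x}$. Put
\[
b_x=s_{a_1}\cdots s_{a_x},\qquad \beta_x=b_{x-1}\alpha_{a_x}.
\]
If $[a]$ is reduced, then the $\beta_x$ are positive roots, and $b_y^{-1}\beta_x$ is negative exactly when $x\le y$.

\subsection{$c$-sorting words}
Fix a reduced word for a Coxeter element $c$, and let $c^\infty$ be its infinite repetition. The \emph{$c$-sorting word} $\sort(w)$ is the leftmost subword of $c^\infty$ which is a reduced word for $w$. The element $w$ is \emph{$c$-sortable} if the sets of letters taken from successive copies of $c$ weakly decrease \cite{Rea07}. The element $w_0$ is $c$-sortable, and so is every prefix of the sorting word of a $c$-sortable element. The \emph{$c$-singletons} are the elements $w_I$ for the word $\sort(w_0)$ \cite[Theorem~2.2]{HLT11}.

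\begin{proposition}[{\cite[Section~4]{Rea07}; see also \cite[Section~2.4]{BCGPa}}]\label{prop:patterns}
A Coxeter element $c$ of $A_n$ splits $\{2,\dots,n\}$ into \emph{lower-barred} and \emph{upper-barred} values, with the following property. A permutation is $c$-sortable if and only if there are no values $u<v<z$ which appear in the order $z,u,v$ with $v$ lower-barred, or in the order $v,z,u$ with $v$ upper-barred.
\end{proposition}

Suppose $W$ is irreducible, with Coxeter number $h$, and define $i^*$ by $s_{i^*}=w_0s_iw_0$.

\begin{proposition}[{\cite[Section~2.6]{STW}; see also \cite[Section~7]{CLS14}}]\label{prop:ch}
The word $c^h$ is commutation equivalent to $\sort(w_0)$ followed by the image of $\sort(w_0)$ under $i\mapsto i^*$.
\end{proposition}

Thus $\heap(\sort(w_0))$ is an order ideal of $\heap(c^h)$. We denote its elements with label $i$ by $(i,0)\prec\dots\prec(i,k_i-1)$. Then
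\begin{equation}\label{eq:ki}
k_i+k_{i^*}=h,\qquad |k_i-k_j|\le1\ \text{ if $i$ and $j$ are adjacent}.
\end{equation}

\section{Background: polytopes}\label{sec:polytopes}

Two polytopes are \emph{combinatorially equivalent} if their face lattices are isomorphic, and \emph{affinely equivalent} if an affine bijection between their affine hulls carries one onto the other. Lattice polytopes are \emph{unimodularly equivalent} if this bijection can be chosen to match the lattice points of the two affine hulls.

\subsection{Order polytopes}
The \emph{order polytope} of a finite poset $P$ is
\[
\ord(P)=\{f\in[0,1]^P: f_x\ge f_y\text{ whenever }x\prec y\}.
\]
It has dimension $|P|$, its vertices are the indicator vectors $\one_I$ for $I\in J(P)$, and its normalized volume is the number of linear extensions of $P$ \cite{Sta86}.

A \emph{square} is a triple $(I,x,y)$ in which $I\in J(P)$ and $x,y$ are distinct minimal elements of $P\setminus I$. Any two incomparable elements belong to a square: take for $I$ the elements strictly below one of them.

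\begin{lemma}\label{lem:squares}
Let $F$ be a map from $J(P)$ to a real vector space. Then $\one_I\mapsto F(I)$ extends to an affine map on $\R^P$ if and only if every square satisfies
\begin{equation}\label{eq:square}
F(I)+F(I\cup\{x,y\})=F(I\cup\{x\})+F(I\cup\{y\}).
\end{equation}
\end{lemma}
\begin{proof}
Necessity is clear. Any ideal $I$ to which $x$ can be added is reached from $\{y:y\prec x\}$ by adding one element at a time. By \eqref{eq:square}, no such step changes $D_x=F(I\cup\{x\})-F(I)$. So $D_x$ depends only on $x$, and $F(I)=F(\emptyset)+\sum_{x\in I}D_x$.
\end{proof}

\begin{lemma}\label{lem:01}
Every combinatorial equivalence from $\ord(P)$ to a $0/1$-polytope is induced by an affine equivalence.
\end{lemma}
\begin{proof}
The four ideals of a square span a two-dimensional face of the unit cube, and hence of $\ord(P)$. The corresponding face of the $0/1$-polytope is a quadrilateral. Projection to two suitable coordinates is injective on its plane and sends its vertices onto $\{0,1\}^2$, so it is a parallelogram. By Lemma~\ref{lem:squares}, the vertex bijection extends to an affine map. This map is injective because the dimensions agree.
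\end{proof}

\subsection{Birkhoff polytopes of words}
All representations are real and finite-dimensional. A representation is \emph{integral} if it is given by integer matrices.

\begin{definition}
For a representation $\rho$ of $W$ and a reduced word $[a]$ with heap $H$, let
\[
\bir_\rho([a])=\operatorname{conv}\{\rho(w_I):I\in J(H)\}.
\]
\end{definition}

In a suitable basis the matrices $\rho(w)$ are orthogonal and therefore lie on a sphere. So every $\rho(w_I)$ is a vertex.

\section{The canonical map}\label{sec:map}

Call $\rho$ \emph{separated} if
\begin{equation}\label{eq:sep}
(\rho(s_i)-\Id)(\rho(s_j)-\Id)=0
\end{equation}
for all distinct commuting $s_i$ and $s_j$. The representation $V$ is separated, since $s_j-1$ has image $\R\alpha_j$, which $s_i$ fixes. For a permutation representation, \eqref{eq:sep} says that no point is moved by both $s_i$ and $s_j$.

\begin{proposition}\label{prop:map}
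Let $[a]$ be any word. The assignment $\one_I\mapsto\rho(w_I)$ extends to an affine map $\Phi$ on $\R^H$ if and only if \eqref{eq:sep} holds whenever $i$ and $j$ label incomparable elements of $H$. In that case
\[
\Phi(f)=\Id+\sum_{x\in H}f_xM_x,\qquad M_x=\rho(b_x)-\rho(b_{x-1}).
\]
\end{proposition}
\begin{proof}
For a square $(I,x,y)$, the two sides of \eqref{eq:square} differ by $\rho(w_I)(\rho(s_{a_x})-\Id)(\rho(s_{a_y})-\Id)$. Apply Lemma~\ref{lem:squares}. The formula follows by evaluating $\Phi$ at the ideals $\{1,\dots,x\}$.
\end{proof}

We call $\Phi$ the \emph{canonical map}. For $\rho=V$ it gives
\begin{equation}\label{eq:weights}
M_x\omega_i=-\delta_{i,a_x}\beta_x,\qquad w_I\omega_i=\omega_i-\sum_{x\in I,\ a_x=i}\beta_x.
\end{equation}
For the rest of this section $[a]$ is reduced.

\begin{definition}
The representation $\rho$ \emph{realizes} $\ord(H)$ if $\Phi$ exists and is injective, that is, if $\one_I\mapsto\rho(w_I)$ extends to an affine equivalence $\ord(H)\to\bir_\rho([a])$.
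\end{definition}

\begin{lemma}\label{lem:lattice}
Suppose that $\rho$ is integral and realizes $\ord(H)$. Then $\bir_\rho([a])$ is unimodularly equivalent to $\ord(H)$ if and only if $\sum_xf_xM_x$ is an integer matrix only for $f\in\Z^H$.
\end{lemma}
\begin{proof}
Let $d$ be the index of $\sum_x\Z M_x$ in the lattice of integer matrices in $\sum_x\R M_x$. If $d=1$, then $\Phi$ is a unimodular equivalence. If $d>1$, then the normalized volumes differ by the factor $d$.
\end{proof}

The next two results let us rule out equivalences other than $\Phi$.

\begin{lemma}\label{lem:sidon}
Suppose that $\rho$ contains $V$. If $\rho(w_I)+\rho(w_{I'})=\rho(w_K)+\rho(w_{K'})$ for ideals $I,I',K,K'$, then $\one_I+\one_{I'}=\one_K+\one_{K'}$. In particular, $I\mapsto\rho(w_I)$ is injective.
\end{lemma}
\begin{proof}
Fix $i$, let $x_1<x_2<\cdots$ be the elements labeled $i$, and put $\lambda_k=\omega_i-\beta_{x_1}-\dots-\beta_{x_k}$. Let $p,p',r,r'$ be the numbers of elements labeled $i$ in the four ideals. By \eqref{eq:weights}, $\lambda_p+\lambda_{p'}=\lambda_r+\lambda_{r'}$. It suffices to show that $\{p,p'\}=\{r,r'\}$ as multisets.

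By symmetry, assume that $p$ is the smallest of the four numbers and that $r\le r'$. If $p=r$, then $p'=r'$, because the $\lambda_k$ are distinct. If $p<r$, then $\lambda_{r'}-\lambda_{p'}=\lambda_p-\lambda_r$ is a nonempty sum of positive roots. Hence $r'<p'$ and
\[
\sum_{p<k\le r}\beta_{x_k}=\sum_{r'<k\le p'}\beta_{x_k}.
\]
This is impossible, since $b_{x_r}^{-1}$ makes every root on the left negative and keeps every root on the right positive.
\end{proof}

\begin{proposition}\label{prop:rigid}
If $\rho$ contains $V$ and $\bir_\rho([a])$ is affinely equivalent to $\ord(H)$, then $\rho$ realizes $\ord(H)$.
\end{proposition}
\begin{proof}
Affinely equivalent polytopes have the same number of quadruples of vertices $(A,A',B,B')$ with $A+A'=B+B'$. By Lemma~\ref{lem:sidon}, every quadruple of ideals counted for $\bir_\rho([a])$ is also counted for $\ord(H)$. The two sets of quadruples therefore coincide. In particular $I\mapsto\rho(w_I)$ satisfies \eqref{eq:square}, so $\Phi$ exists. It is injective because the dimensions agree.
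\end{proof}

\section{Unimodular equivalence in types $A$ and $B$}\label{sec:AB}

We treat both types at once, as groups of permutations of $[N]$. In type $A_n$ let $N=n+1$ and $s_i=(i\ \,i+1)$. In type $B_n$ let $N=2n$, let $s_n=(n\ \,n+1)$, and let $s_i=(i\ \,i+1)(N-i\ \,N-i+1)$ for $i<n$. This is the embedding used in \cite{BCGPb}, and it unfolds a reduced word of $B_n$ to a reduced word of $A_{2n-1}$. Thus, in both types, two values change their relative order at most once along a reduced word.

Let $\rho(w)e_j=e_{w(j)}$ and $\bir([a])=\bir_\rho([a])$. The matrices in \cite{BCGPa,BCGPb} are the transposes of ours, which affects none of the statements. The representation $\rho$ is separated and contains $V$. So $\Phi$ maps $\ord(H)$ onto $\bir([a])$, bijectively on vertices.

\subsection{Level graphs}

\begin{definition}
For $x\in H$ with label $i$, let $u_x=b_{x-1}(i)$ and $v_x=b_{x-1}(i+1)$, so that $u_x<v_x$. For $1\le i\le n$, the \emph{level graph} $G_i$ has vertex set $[N]$ and an edge $\{u_x,v_x\}$ for each $x$ labeled $i$. The word $[a]$ is \emph{acyclic} if every $G_i$ is a forest.
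\end{definition}

The level graphs depend only on the commutation class. For $1\le i\le n$ we have $\rho(w)\one_{[i]}=\one_{w([i])}$, and hence
\begin{equation}\label{eq:level}
M_x\one_{[i]}=\delta_{i,a_x}(e_{v_x}-e_{u_x}).
\end{equation}

\begin{proposition}\label{prop:dim}
If $G_i$ has $\kappa_i$ connected components, then $\dim\bir([a])=\sum_{i=1}^n(N-\kappa_i)$.
\end{proposition}
\begin{proof}
A matrix $M$ in the span of the $M_x$ is determined by its first $n$ columns: in type $A$ its rows sum to zero, and in type $B$ it is centrally symmetric. So the map $M\mapsto(M\one_{[1]},\dots,M\one_{[n]})$ is injective on this span. By \eqref{eq:level}, its image is the direct sum over $i$ of the spans of the vectors $e_v-e_u$ with $\{u,v\}$ an edge of $G_i$. The $i$th summand has dimension $N-\kappa_i$.
\end{proof}

\subsection{Main results}

\begin{theorem}\label{thm:main}
Conditions (1)--(4) of the Main Theorem are equivalent. When they hold, $\Phi$ is a unimodular equivalence. Its inverse sends a matrix $Y$ to the vector $f$ given by
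\begin{equation}\label{eq:inverse}
f_x=\sum_{j\in C_x}\sum_{k=1}^{a_x}Y_{jk}-\bigl|C_x\cap\{1,\dots,a_x\}\bigr|,
\end{equation}
where $C_x$ is the component of $v_x$ in the forest $G_{a_x}$ with the edge $\{u_x,v_x\}$ deleted.
\end{theorem}
\begin{proof}
Clearly (1) implies (2).

Assume (2), for a poset $P$. Write the vertex bijection as $\one_K\mapsto\rho(w_{\psi(K)})$, where $\psi\colon J(P)\to J(H)$ is a bijection. By Lemma~\ref{lem:01}, the map $K\mapsto\rho(w_{\psi(K)})$ satisfies \eqref{eq:square}. By Lemma~\ref{lem:sidon}, so does $K\mapsto\one_{\psi(K)}$. Lemma~\ref{lem:squares} then makes $\ord(H)$ an affine image of $\ord(P)$. Therefore $\ell\le|P|=\dim\bir([a])\le\ell$, which is (3).

The graph $G_i$ has at least $N-\kappa_i$ edges, with equality exactly when it is a forest. There are $\ell$ edges in all, so (3) and (4) are equivalent by Proposition~\ref{prop:dim}.

Assume (4). Let $Y=\Phi(f)$ with $f\in\R^H$, and let $x$ have label $i$. By \eqref{eq:level},
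\[
Y\one_{[i]}=\one_{[i]}+\sum_{y:\,a_y=i}f_y(e_{v_y}-e_{u_y}).
\]
Sum the coordinates indexed by $C_x$. The only edge of $G_i$ with exactly one end in $C_x$ is $\{u_x,v_x\}$, so we obtain \eqref{eq:inverse}. Thus $\Phi$ is injective, and $Y$ is integral exactly when $f$ is. This proves (1).
\end{proof}

For an acyclic word, then, the normalized volume of $\bir([a])$ is the size of the commutation class of $[a]$. Substituting \eqref{eq:inverse} into the facet inequalities of $\ord(H)$ gives the facets of $\bir([a])$. The next result needs no hypothesis on the level graphs.

\begin{theorem}\label{thm:graph}
For every reduced word $[a]$ of type $A$ or $B$, the map $\Phi$ induces an isomorphism from the graph of $\ord(H)$ to the graph of $\bir([a])$.
\end{theorem}
\begin{proof}
We claim that if $g$ lies on a segment between two vertices of $\ord(H)$, and $f\in\ord(H)$ satisfies $\Phi(f)=\Phi(g)$, then $f=g$. Granting this, the preimage in $\ord(H)$ of the segment $[\rho(w_I),\rho(w_{I'})]$ is $[\one_I,\one_{I'}]$. Under an affine surjection of polytopes, a convex subset of the image is a face exactly when its preimage is a face. The theorem follows.

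To prove the claim, fix $i$ and let $x_1<\dots<x_r$ be the elements labeled $i$. Put $S_0=[i]$ and $S_k=b_{x_k}([i])$. These $i$-element sets are distinct, as their sums increase with $k$. By \eqref{eq:level},
\[
\Phi(f)\one_{[i]}=\sum_{k=0}^r\mu_k\one_{S_k},\qquad \mu_k=f_{x_k}-f_{x_{k+1}},
\]
with the conventions $f_{x_0}=1$ and $f_{x_{r+1}}=0$. The weights $\mu_k$ are nonnegative, sum to $1$, and determine $f_{x_1},\dots,f_{x_r}$. The corresponding weights for $g$ vanish outside a set $\{p,p'\}$ with $p\le p'$. It suffices to show that
\[
K=\{k\notin\{p,p'\}:\mu_k>0\}
\]
is empty, because then the two systems of weights agree.

Suppose $K\neq\emptyset$. Each $k\in K$ satisfies $S_p\cap S_{p'}\subseteq S_k\subseteq S_p\cup S_{p'}$, so $p<p'$. Let $P=S_p\setminus S_{p'}$ and $Q=S_{p'}\setminus S_p$. For $k\in K$, the set $S_k$ has size $i$ and differs from $S_p$ and $S_{p'}$. It therefore contains some but not all of $P$, and some but not all of $Q$. The vector $y=\sum_{k\in K}\mu_k\one_{S_k}$ is a linear combination of $\one_{S_p}$ and $\one_{S_{p'}}$. So it has a constant value $y_P$ on $P$ and a constant value $y_Q$ on $Q$.

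For $u\in P$ and $v\in Q$, the value $u$ stands to the left of $v$ until some point of the word, and to the right of $v$ afterwards. For $k=\min K$, choose $u\in P\setminus S_k$ and $v\in Q\cap S_k$. These values have already crossed, so every later $S_{k'}$ containing $u$ contains $v$. Hence $y_Q>y_P$. For $k=\max K$, choose $u\in P\cap S_k$ and $v\in Q\setminus S_k$. These values have not yet crossed, so every earlier $S_{k'}$ containing $v$ contains $u$. Hence $y_P>y_Q$, a contradiction.
\end{proof}

The \emph{insertion word} of a permutation $w\in A_n$ is the following reduced word. Start from the identity and, for $v=2,\dots,N$ in turn, move $v$ to the left until $1,\dots,v$ are in the same relative order as in $w$.

\begin{corollary}\label{cor:families}
The following words are acyclic, and so satisfy condition (1) of the Main Theorem.
\begin{enumerate}[(a)]
\item The insertion word of any permutation.
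\item The $c$-sorting word of any $c$-sortable permutation.
\item The $c$-sorting word of $w_0$ in type $B$.
\item Every reduced word of a $4321$-avoiding permutation.
\end{enumerate}
\end{corollary}
\begin{proof}
Suppose that each value changes its direction of motion at most once along a word. Then it moves from position $i+1$ to position $i$ at most once, so it has at most one smaller neighbor in $G_i$. The largest vertex of a cycle would have two, so the word is acyclic. This proves (a).

For (b), apply Proposition~\ref{prop:patterns} to the prefixes of the word. Suppose a lower-barred $v$ crosses some $z>v$ and later some $u<v$. Just before the second crossing these values appear in the order $z,u,v$, which is forbidden. Likewise, an upper-barred $v$ which crosses $u<v$ and later $z>v$ produces the forbidden order $v,z,u$. The values $1$ and $N$ move in one direction only. So each value changes direction at most once.

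In (c) the word is $c^n$, by Proposition~\ref{prop:ch}. It unfolds to a reduced word $\tilde c^{\,n}$ for the longest element of $A_{2n-1}$, where $\tilde c$ is a Coxeter element. This is a $\tilde c$-sorting word, so (b) applies.

For (d), a vertex of degree at least two in $G_i$ both enters and leaves the first $i$ positions. It thus crosses both a smaller and a larger value. An edge $u<v$ on a cycle therefore gives values $u'<u<v<v'$ which end up in decreasing order.
\end{proof}

Part (b) for $w_0$ is the main theorem of \cite{BCGPa}, and part (c) is that of \cite{BCGPb}.

\section{Other Coxeter types}\label{sec:types}

In this section $W$ is finite and irreducible, $c$ is any Coxeter element, $H=\heap(\sort(w_0))$, and $\bir_\rho(c)=\bir_\rho(\sort(w_0))$. Type $D_n$ always has $n\ge4$.

\begin{theorem}\label{thm:types}\leavevmode
\begin{enumerate}[(1)]
\item Some representation realizes $\ord(H)$ if and only if $W$ has type $A_n$, $B_n$, $I_2(m)$, $F_4$, or $D_{2^k+1}$ with $k\ge2$.
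\item Some integral representation $\rho$ realizes $\ord(H)$, with $\bir_\rho(c)$ unimodularly equivalent to $\ord(H)$, if and only if $W$ has type $A_n$, $B_n$, $I_2(m)$, or $F_4$.
\item Some permutation representation realizes $\ord(H)$ if and only if $W$ has type $A_n$, $B_n$, or $I_2(m)$. In these types the equivalence can be chosen unimodular.
\end{enumerate}
\end{theorem}

If $\rho$ contains $V$, then by Proposition~\ref{prop:rigid} the negative statements apply to every equivalence between $\bir_\rho(c)$ and $\ord(H)$. For permutation representations containing $V$, Lemma~\ref{lem:01} excludes combinatorial equivalence as well. This covers the action of $D_n$ on $\{\pm1,\dots,\pm n\}$, for every $n$ and every $c$.

\subsection{Separated representations}

\begin{lemma}\label{lem:forced}
In types $D$, $E$, $F$, and $H$, if $\Phi$ exists then $\rho$ is separated.
\end{lemma}
\begin{proof}
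First, every $k_i$ is at least $2$, by \eqref{eq:ki}. Indeed, if $w_0=-1$ then $k_i=h/2\ge3$. Otherwise $h\ge8$, and each node is within distance two of a node fixed by $*$.

Let $s_i$ and $s_j$ commute, with $i$ before $j$ in $c$. By Proposition~\ref{prop:map} it suffices to find incomparable elements with these labels. Suppose $(i,0)\prec(j,0)$. Then the nodes of the path $i=i_0,i_1,\dots,i_d=j$ in the Coxeter graph appear in this order in $c$, and $d\ge2$. The graph is a tree, so a saturated chain from $(j,0)$ to $(i,1)$ would meet the labels $i_d,\dots,i_0$ in this order. Each of these $d$ steps requires a later copy of $c$, which is impossible. So $(j,0)$ and $(i,1)$ are incomparable.
\end{proof}

In type $H$, let $V'$ be the Galois conjugate of $V$ under $\sqrt5\mapsto-\sqrt5$. The next lemma is close to Hu's description of representations of $\mathbf a$-value one \cite{Hu23}, where no two generators have a common $(-1)$-eigenvector. We assume this only for commuting generators.

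\begin{lemma}\label{lem:irreps}
Let $\rho$ be a nontrivial irreducible separated representation in type $D$, $E$, $F$, or $H$. Then $\rho\cong V$, or the type is $H$ and $\rho\cong V'$, or the type is $F_4$ and $\rho(w_0)=\Id$.
\end{lemma}
\begin{proof}
Put $\epsilon_l=\Id-\rho(s_l)$. Choose an edge $\{i,j\}$ of the Coxeter graph with the largest label $m$. All other edges have label $3$.

Suppose first that $\rho(s_i)$ and $\rho(s_j)$ commute. In type $F_4$, the representation then factors through $S_3\times S_3$. This group has trivial center, so $\rho(w_0)=\Id$. In the other types $m$ is odd, so $\rho(s_i)=\rho(s_j)$. Some third node $k$ is adjacent to exactly one of $i$ and $j$, say $j$. Then $\rho(s_k)$ commutes with $\rho(s_j)=\rho(s_i)$, and so equals it. Thus $0=\epsilon_i\epsilon_k=\epsilon_i^2=2\epsilon_i$. All simple reflections are conjugate, so $\rho$ is trivial, a contradiction.

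Otherwise $\rho$ contains a two-dimensional irreducible representation of $\langle s_i,s_j\rangle$. So there are nonzero vectors $v_i\in\operatorname{im}\epsilon_i$ and $v_j\in\operatorname{im}\epsilon_j$ with
\[
\epsilon_iv_j=-\tau v_i,\qquad \epsilon_jv_i=-\tau v_j,
\]
where $\tau=2\cos(\pi/m)$, or $m=5$ and $\tau$ is the Galois conjugate of this number. For every other node $l$, define recursively $v_l=-\epsilon_lv_k$, where $k$ is the neighbor of $l$ nearer to the chosen edge. Since $v_l\in\operatorname{im}\epsilon_l$ for every node $l$, we have $\epsilon_lv_l=2v_l$, and $\epsilon_{l'}v_l=0$ for $l'\ne l$ not adjacent to $l$.

We check that $\epsilon_kv_l=-v_k$ for $k,l$ as in the recursion. The operator
\[
A=\epsilon_k\epsilon_l\epsilon_k-\epsilon_k=\sum_{w\in\langle s_k,s_l\rangle}\operatorname{sgn}(w)\rho(w)
\]
satisfies $A\epsilon_k=2A=A\epsilon_l$. The vector $v_k$ is a multiple of $\epsilon_kv_{k'}$ for a neighbor $k'\ne l$ of $k$. So $Av_k$ is a multiple of $A\epsilon_lv_{k'}=0$. But $Av_k=-2(\epsilon_kv_l+v_k)$, which gives the required identity.

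These relations say that $\alpha_l\mapsto v_l$ is a nonzero homomorphism from $V$ or $V'$ to $\rho$. It is an isomorphism by irreducibility.
\end{proof}

Put $\theta_i=\omega_i-c\omega_i$. For separated $\rho$, Proposition~\ref{prop:map} applied to the word $c^h$ shows that
\begin{equation}\label{eq:orbit}
M_{(i,k)}=\rho(c)^kM_{(i,0)},\qquad\text{and in particular}\qquad\beta_{(i,k)}=c^k\theta_i.
\end{equation}
By \eqref{eq:weights}, $V$ realizes $\ord(H)$ exactly when, for each $i$, the vectors $c^k\theta_i$ with $0\le k<k_i$ are linearly independent. The following lemma allows us to study the sequence $(c^k\theta_i)_k$ for a single convenient $c$.

\begin{lemma}\label{lem:rotate}
Given Coxeter elements $c,c'$ and a node $i$, there is $g\in W$ with $gcg^{-1}=c'$ and $g\omega_i=\omega_i$.
\end{lemma}
\begin{proof}
Any two Coxeter elements are related by commutations and cyclic shifts \cite[Section~3.16]{Hum90}. So we may assume that $c$ begins with $s_j$ and $c'=s_jcs_j$. Take $g=s_j$ if $j\ne i$, and $g=s_jc$ if $j=i$. In both cases $g$ is a product of generators other than $s_i$.
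\end{proof}

\subsection{Types $E$, $H$, and $D$}
In these types, Lemmas~\ref{lem:forced} and~\ref{lem:irreps} show that a representation for which $\Phi$ exists is a sum of copies of the trivial representation, of $V$, and (in type $H$) of $V'$. The $M_x$ vanish on the trivial summands.

\begin{proposition}\label{prop:EH}
In types $E$ and $H$, no representation realizes $\ord(H)$.
\end{proposition}
\begin{proof}
In type $E$, choose a node with $i^*=i$. Then $k_i=h/2$, and $c^{h/2}\omega_i=w_0\omega_i=-\omega_i$ by \eqref{eq:weights} and \eqref{eq:orbit}. So the vectors $c^k\theta_i$ lie in $\ker(c^{h/2}+1)$, whose dimension is the number of odd exponents of $W$. For $E_6,E_7,E_8$ this number is $4,7,8$, whereas $h/2$ is $6,9,15$. The vectors are therefore dependent.

In type $H_4$ there are $60$ matrices $M_x$, and they span a space of dimension at most $2\cdot4^2=32$.

In type $H_3$, let $2$ be the middle node, so that $k_2=5$. The eigenvalues of $c$ on $V$ are $-1$ and two primitive tenth roots of unity. For $c=s_1s_3s_2$, a nonzero vector in $\R\alpha_1+\R\alpha_3$ orthogonal to $\alpha_2$ spans the $(-1)$-eigenspace, and it is orthogonal to $\omega_2$. Hence $(1-c+c^2-c^3+c^4)\omega_2=0$. By Lemma~\ref{lem:rotate} this holds for every $c$. So $\sum_{k=0}^4(-1)^kM_{(2,k)}$ vanishes on $V$, and by Galois conjugation also on $V'$.
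\end{proof}

\begin{proposition}\label{prop:D}
In type $D_n$, some representation realizes $\ord(H)$ if and only if $n-1$ is a power of two. If an integral representation $\rho$ realizes $\ord(H)$, then $\bir_\rho(c)$ is not unimodularly equivalent to $\ord(H)$. No permutation representation realizes $\ord(H)$.
\end{proposition}
\begin{proof}
For the first claim it suffices to consider $V$. Let $r=n-1=h/2$. By \eqref{eq:ki}, $k_i=r$ for $i\le n-2$, and $k_{n-1},k_n\le n$. Take $\alpha_i=e_i-e_{i+1}$ for $i<n$ and $\alpha_n=e_{n-1}+e_n$. By Lemma~\ref{lem:rotate} we may compute the sequences $(c^k\theta_i)_k$ for $c=s_1\cdots s_n$, which acts by
\[
e_1\mapsto e_2\mapsto\dots\mapsto e_r\mapsto-e_1,\qquad e_n\mapsto-e_n.
\]
Identify the span of $e_1,\dots,e_r$ with $\R[z]/(z^r+1)$, so that $e_j=z^{j-1}$ and $c$ is multiplication by $z$. Then $\theta_i=1-z^i$ for $1\le i<r$, while $\theta_{n-1}=e_1-e_n$ and $\theta_n=e_1+e_n$.

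For $i<r$, the first $r$ iterates of $\theta_i$ are independent exactly when $1-z^i$ and $z^r+1$ are coprime. If $r=2^pd$ with $d\ge3$ odd, this fails for $i=2^{p+1}$. If $r$ is a power of two, it holds for all $i<r$, since every root of $z^r+1$ has order $2r$. In that case $z+1$ is also coprime to $z^r+1$, so the first $n$ iterates of $e_1\pm e_n$ are independent. This proves the first claim.

Now let $r$ be a power of two. The roots $z^k(1-z^2)$ span $\R[z]/(z^r+1)$, and each has an even sum of coordinates in the positions $1,3,\dots,r-1$. So the root $e_1-e_2$ lies in their real span but not in their integer span. By Lemma~\ref{lem:rotate}, for every $c$ there is a root $w\alpha_2=\sum_kf_k\beta_{(2,k)}$ with some $f_k\notin\Z$. By \eqref{eq:weights}, the identity
\[
\rho(ws_2)-\rho(w)=\sum_kf_kM_{(2,k)}
\]
holds on $V$, and hence in every representation realizing $\ord(H)$. Lemma~\ref{lem:lattice} gives the second claim.

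Finally, a nontrivial orbit of a separated permutation representation would have character $1+d\chi_V$ with $d\ge1$. This is negative at $w_0$, because $\chi_V(w_0)\le2-n$, whereas permutation characters are nonnegative.
\end{proof}

\subsection{Type $F_4$}
We use the folding of $E_6$ onto $F_4$. Number the nodes of $E_6$ so that $1,3,4,5,6$ form a path and $2$ is adjacent to $4$.

\begin{lemma}\label{lem:E6}
For any Coxeter element $c$ of $E_6$ and $i\in\{1,3\}$, the roots $c^k\theta_i$ with $0\le k\le5$ form a basis of the root lattice.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:rotate} we may take $c=s_1s_3s_4s_2s_5s_6$. For $i=1$ the six roots are
\[
\alpha_1,\quad\alpha_3,\quad\alpha_4,\quad\alpha_1+\alpha_2+\alpha_3+\alpha_4+\alpha_5,\quad\alpha_3+\alpha_4+\alpha_5+\alpha_6,\quad\alpha_2+\alpha_4,
\]
and these generate the lattice. Next, $\theta_3=\alpha_1+\alpha_3=(1+c)\theta_1$. The characteristic polynomial $(z^2+z+1)(z^4-z^2+1)$ of $c$ equals $1$ at $z=-1$. So $1+c$ is an automorphism of the lattice, which gives the case $i=3$.
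\end{proof}

\begin{proposition}\label{prop:F}
In type $F_4$ there is an integral representation $\rho$ for which $\Phi$ is a unimodular equivalence $\ord(H)\to\bir_\rho(c)$ for every $c$. No permutation representation realizes $\ord(H)$.
\end{proposition}
\begin{proof}
Write $t_1,t_2,t_3,t_4$ for the generators of $F_4$, in order along the Coxeter graph. Every $k_i$ equals $6$. The folding homomorphism $\varphi$ to the Coxeter group $E_6$ is given by
\[
t_1\mapsto s_1s_6,\qquad t_2\mapsto s_3s_5,\qquad t_3\mapsto s_4,\qquad t_4\mapsto s_2.
\]
A second homomorphism is given by $\varphi'(t_i)=\varphi(t_{5-i})$. As a parabolic subgroup of $E_8$, the group $E_6$ acts on the $E_8$ root lattice $L$. Let $\rho=\varphi\oplus\varphi'$ act on $L\oplus L$. In each summand, distinct commuting generators act by products of reflections in mutually orthogonal roots. So $\rho$ is separated.

The element $\tilde c=\varphi(c)$ is a Coxeter element of $E_6$; let $\tilde\theta_i$ be the associated roots. Since $L$ is unimodular, the first summand contains the fundamental weights $\tilde\omega_1$ and $\tilde\omega_3$ of $E_8$. The weight $\tilde\omega_1$ is fixed by all $t_i$ except $t_1$, and $\tilde\omega_3$ by all except $t_2$. Using \eqref{eq:orbit} and $\sum_iM_{(i,0)}=\rho(c)-\Id$, we find for $M=\sum_xf_xM_x$ that
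\[
M\tilde\omega_1=-\sum_{k=0}^5f_{(1,k)}\,\tilde c^{\,k}\tilde\theta_1,\qquad
M\tilde\omega_3=-\sum_{k=0}^5f_{(2,k)}\,\tilde c^{\,k}\tilde\theta_3.
\]
The $E_6$ root lattice is a direct summand of $L$. So by Lemma~\ref{lem:E6}, $M$ determines the coefficients with labels $1$ and $2$, and they are integers if $M$ is integral. The second summand gives the same for the labels $4$ and $3$. Hence $\Phi$ is a unimodular equivalence.

Suppose that a permutation representation on a set $\Omega$ realizes $\ord(H)$. Then $w_0$ acts nontrivially, so the representation is separated and contains $V$, by Lemmas~\ref{lem:forced} and~\ref{lem:irreps}. Choose a nonzero equivariant map $e_p\mapsto\lambda_p$ from $\R^\Omega$ to $V$. The form $F(v)=\sum_{p\in\Omega}\langle\lambda_p,v\rangle^4$ is nonzero and invariant. Since $F_4$ has degrees $2,6,8,12$, it is a positive multiple of $|v|^4$. Each $p$ is fixed by $t_1$ or by $t_4$, so each $\lambda_p$ is orthogonal to one of the simple roots $\alpha_1,\alpha_4$ of $F_4$. Thus $F(\alpha_1+\alpha_4)=F(\alpha_1)+F(\alpha_4)$. But $|\alpha_1+\alpha_4|^4=16$ and $|\alpha_1|^4+|\alpha_4|^4=8$, a contradiction.
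\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:types}]
Types $A$ and $B$ follow from Theorem~\ref{thm:main} and Corollary~\ref{cor:families}. In type $I_2(m)$ the heap is a chain, so $\Phi$ exists for the regular permutation representation. Its matrices have pairwise disjoint supports. Hence the numbers $f_\ell$ and $f_x-f_{x+1}$ all occur as entries of $\sum_xf_xM_x$, and $\Phi$ is a unimodular equivalence. Propositions~\ref{prop:EH}, \ref{prop:D}, and~\ref{prop:F} cover the remaining types.
\end{proof}

\section{Burau matrices}\label{sec:burau}

Now let $W$ be any Coxeter group of finite rank $n$. Let $A=(A_{ij})$ be a real Cartan matrix for $W$, so that $s_i\alpha_j=\alpha_j-A_{ij}\alpha_i$; the roots may now have different lengths. For an indeterminate $q$, define the matrix $C$ by $C_{ii}=1+q^2$ and $C_{ij}=qA_{ij}$ for $i\ne j$. Let $E_i$ be the $i$th diagonal matrix unit, and put
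\[
T_i=\Id-E_iC.
\]
These are the generalized Burau matrices. Up to normalization they give the reflection representation of the Hecke algebra \cite{CIK71}, and at $q=1$ they are the matrices of the $s_i$.

For a word $[a]$ with heap $H$ and an ideal $I$, let $T_I$ be the product of the $T_{a_x}$ with $x\in I$, in increasing order. Let $\bir_q([a])$ be the convex hull of the $T_I$ in the real vector space of polynomial matrices of degree at most $2\ell$. The lattice consists of the matrices with entries in $\Z[q]$.

\begin{theorem}\label{thm:burau}
For every word $[a]$, the map $\one_I\mapsto T_I$ extends to an affine equivalence $\ord(H)\to\bir_q([a])$. It is unimodular if $A$ is an integer matrix.
\end{theorem}
\begin{proof}
If $s_i$ and $s_j$ are distinct and commute, then $E_iCE_j=E_jCE_i=0$. So $T_i$ and $T_j$ commute and satisfy \eqref{eq:sep}. As in Proposition~\ref{prop:map},
\[
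T_I=\Id+\sum_{x\in I}M_x,\qquad M_x=-B_{x-1}E_{a_x}C,\qquad B_x=T_{a_1}\cdots T_{a_x}.
\]
We construct linear functionals dual to the $M_x$.

The matrix $T_i$ is a polynomial in $q$ with constant term $\Id-E_i$. Its inverse is $\Id-q^{-2}E_iC$, a polynomial in $q^{-1}$ with the same constant term. Also, $C$ has constant term $\Id$ and so is invertible over $\R[[q]]$. For $y\in H$ with label $i$, let $\xi_y(M)$ be the coefficient of $q^0$ in the Laurent series
\[
-\bigl(B_{y-1}^{-1}MC^{-1}\bigr)_{ii}.
\]
Then $\xi_y(M_x)$ is the constant term of $(B_{y-1}^{-1}B_{x-1}E_{a_x})_{ii}$. This is $1$ if $x=y$, and $0$ if $a_x\ne i$.

Suppose $a_x=i$ and $x\ne y$. Then $B_{y-1}^{-1}B_{x-1}$ equals $T_{a_y}\cdots T_{a_{x-1}}$ if $x>y$, and $T_{a_{y-1}}^{-1}\cdots T_{a_x}^{-1}$ if $x<y$. In both cases its constant term is a product of diagonal matrices, one of which is $\Id-E_i$. So $\xi_y(M_x)=0$.

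Thus $\xi_y(M_x)=\delta_{xy}$, and the $M_x$ are independent. If $A$ is an integer matrix, then the $M_x$ are lattice points and each $\xi_y$ takes integer values on the lattice. The equivalence is then unimodular.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Words with cycles}

\begin{example}\label{ex:bad}
The word $[2123243212]$ of \cite[Example~8.2]{BCGPa} has level graphs with edges
\[
G_1\colon 13,\,35;\qquad G_2\colon 23,\,12,\,24,\,45,\,34;\qquad G_3\colon 14,\,25;\qquad G_4\colon 15.
\]
The only cycle is the triangle $234$, so the polytope has dimension exactly $9$. The triangle gives $M_1+M_{10}=M_5$, that is,
\[
\rho(b_1)+\rho(b_4)+\rho(b_{10})=\rho(b_0)+\rho(b_5)+\rho(b_9).
\]
So the three vertices on the left do not span a face. Their preimages do span a face of $\ord(H)$, given by $f_1=1$, $f_2=f_3=f_4$, and $f_5=\dots=f_{10}$. Hence Theorem~\ref{thm:graph} does not extend to two-dimensional faces.
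\end{example}

\begin{proposition}\label{prop:cycles}
For each $g\ge3$ there is a reduced word of type $A$ whose level graphs contain exactly one cycle in total, and this cycle has length $g$.
\end{proposition}
\begin{proof}
Start from the identity, with a block of $g$ consecutive values preceded by many \emph{small} values and followed by many \emph{large} values. To shift the block one step left, move the nearest small value on its left rightward until it has passed the block. To shift it one step right, move the nearest large value on its right leftward in the same way. Each swap involved creates an inversion. Small values only move right and large values only move left, so they have degree at most one in every level graph.

Fix a $g$-cycle in the complete graph on the block, and reverse the block along any reduced word. Before each swap, shift the block so that the $g$ chosen pairs cross at one common level and the remaining pairs cross at other, pairwise distinct, levels. The resulting word has the required property.
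\end{proof}

The level graphs of a factor of a word are, up to relabeling, subgraphs of the level graphs of the whole word. So Proposition~\ref{prop:cycles} shows that condition (4) cannot be replaced by a list of forbidden factors of bounded length, even up to commutation.

\subsection{Counting acyclic words}

\begin{proposition}\label{prop:count}
Let $n\ge4$ and $k=\lfloor(n+1)/3\rfloor$. At least $2^{\binom k2}$ commutation classes of $w_0\in A_n$ are acyclic. A uniformly random reduced word of $w_0$ is acyclic with probability at most $e^{-\gamma n}$, for an absolute constant $\gamma>0$.
\end{proposition}
\begin{proof}
Split $[n+1]$ into consecutive blocks $A,B,C$ with $|A|=|C|=k$ and $|B|=d\ge k$. Build a reduced word for $w_0$ in three steps. First reverse $A$ and $B$ in place by insertion words. Then change the block order $ABC$ to $CBA$, keeping the order inside each block. Finally reverse $C$ in place by its insertion word.

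The commutation classes for the second step correspond to rhombus tilings of a hexagon \cite{Eln97}. Equivalently, they correspond to noncrossing $d$-tuples of lattice paths with $k$ up steps and $k$ down steps, which record the right and left moves of the values in $B$. Different tuples give different classes of the whole word. We keep only the tuples of Dyck paths. By \cite{dSCV86}, their number is
\[
\prod_{1\le i\le j\le k-1}\frac{i+j+2d}{i+j}\ \ge\ 2^{\binom k2}.
\]
For these, no value of $B$ ever occupies one of the first $k$ positions. So for $i\le k$ the edges of $G_i$ involve only values of $A\cup C$. Each of these changes direction at most once, so $G_i$ is a forest as in Corollary~\ref{cor:families}. For $i>k$, the values of $A\cup C$ have degree at most one in $G_i$, and the edges inside $B$ come from an insertion word. Again $G_i$ is a forest.

Angel, Gorin, and Holroyd \cite{AGH12} proved that, given a fixed reduced word, a uniformly random reduced word of $w_0$ contains it as a factor, up to commutations and a shift of the letters, with probability at least $1-e^{-\gamma n}$. Here $\gamma>0$ depends only on the fixed word. Apply this to the word of Example~\ref{ex:bad}.
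\end{proof}

There are $2^{O(n^2)}$ commutation classes of $w_0$ in all \cite{Knu92}, so the number of acyclic classes is $2^{\Theta(n^2)}$.

\section{Future work}\label{sec:future}

For representations which do not contain $V$, Theorem~\ref{thm:types} concerns only the canonical vertex correspondence. We have not excluded other equivalences in that case.

\begin{question}
Does Proposition~\ref{prop:rigid} hold for all representations when $W$ is irreducible and $[a]=\sort(w_0)$?
\end{question}

For words with cycles, Section~\ref{sec:AB} determines the dimension and the graph of $\bir([a])$, but not its facets.

\begin{question}
Can the facets and the volume of $\bir([a])$ be described, for every reduced word, in terms of the heap and the cycles of the level graphs?
\end{question}

\end{document}
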